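# Armstrong codes: passing the square-root barrier, and the size of perfect error-correcting databases

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Armstrong code is a database table with $n$ columns whose minimal keys are exactly the $k$-sets of columns. We study how many columns it can have over $q$ symbols, and how few rows it can have. For columns, the best lower bound for large $k$ has been of order $k\sqrt q$ since 2008. We improve it by a power of $q$, to order $kq^{0.539}$. For rows, with $k=n-t$ and $t$ fixed, Füredi showed in 1990 that the minimum lies between $\Omega(n^{(2t+1)/3})$ and $O(n^t)$. We close this gap: the minimum is $\Theta(n^t)$ for every $t$.

## 1. Introduction

For words $x,y$ of length $n$, let $\mathrm{Ag}(x,y)$ and $\mathrm{Diff}(x,y)$ be the sets of coordinates where they agree and differ. Put $\mathrm{dist}(x,y)=|\mathrm{Diff}(x,y)|$.

For $r<n$, call a code *$r$-bounded* if distinct words agree in at most $r$ coordinates. A *direction* of such a code is an $r$-set of the form $\mathrm{Ag}(x,y)$. A *$(q,k,n)$-Armstrong code* is a $(k-1)$-bounded code in $[q]^n$ for which every $(k-1)$-set is a direction.

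### Length

Let $f(q,k)$ be the largest $n$ for which a $(q,k,n)$-Armstrong code exists. Katona, Sali and Schewe [10] proved $f(q,2)=\binom{q+1}2$. Chee, Zhang and Zhang [4] proved $f(q,3)=3q-1$ for $q\ge5$, with three possible exceptions. Blokhuis, Brouwer and Sali [3] studied $q=2$.

For fixed large $q$ and $k\to\infty$, the best bounds I know of are those of Sali and Székely [12] (see also [4, Theorem 1]):
$$\frac{\sqrt q}{e}\,k<f(q,k)<(q-\log q)\,k .$$

Both standard ways of constructing long codes stop at $\sqrt q$. Write $n=ck$. A construction that spends a separate pair of words on each direction needs roughly $c^k$ words, while random choice accommodates roughly $(q/c)^k$. The Goppa bound for algebraic geometry codes also gives nothing beyond $c=\sqrt q$, because of the Drinfeld–Vlăduţ bound. Nevertheless, $\sqrt q$ is not the true order.

**Theorem 1.** Let $\beta=6/(7+\sqrt{17})=0.5394\ldots$. There is an absolute constant $c_0>0$ such that, for all $q,k\ge2$,
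$$f(q,k)\ \ge\ c_0\,\frac{q^{\beta}}{\ln q}\,k .$$

We build a code with exponentially more directions than words, and then cover all directions with random copies of it. In Section 4 we also lower the upper bound to $(\frac14+o(1))qk$.

### Size

The minimum number of rows of an Armstrong table was studied by Demetrovics, Füredi and Katona [5]. Let $m_t(n)$ be the least number of words in an Armstrong code with $k=n-t$, over any alphabet. Such a code has minimum distance $t+1$, and every $(t+1)$-set occurs as $\mathrm{Diff}(x,y)$.

Füredi [8] called these codes *perfect $t$-error-correcting databases*. He proved $m_2(n)=\Theta(n^2)$ and, for fixed $t\ge3$,
$$\Omega\big(n^{(2t+1)/3}\big)\le m_t(n)\le O(n^t).$$
I know of no later improvement of these exponents.

**Theorem 2.** Let $n\ge3$, $1\le t\le n/2$ and $\mu=\min\{t,\ln(9n/t)\}$. Then
$$(120\mu)^{-(t+1)}\binom nt\ \le\ m_t(n)\ \le\ \binom nt .$$
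In particular, $m_t(n)=\Theta(n^t)$ for every fixed $t$, and $m_t(n)=\binom nt^{1-o(1)}$ whenever $t=o(n)$.

The new part is the lower bound. It follows from an inequality that holds for all codes (Theorem 7).

### Borrowed ideas

The use of divisor classes to obtain many minimum-weight words follows Ashikhmin, Barg and Vlăduţ [2]. Passing to a coset with many light words is the "locally dense code" idea of Dumer, Micciancio and Sudan [6]. Section 3 uses the exponential random shifts of Miller, Peng and Xu [11], with a count of nearly optimal centres as in the spanner construction of Elkin and Neiman [7].

## 2. Proof of Theorem 1

### 2.1 From many directions to all directions

**Lemma 3.** Let $G\subseteq[q]^n$ be $r$-bounded, with $E\ge1$ directions. If
$$12\,n\,\frac{|G|}{E}\binom nr\binom n{r+1}\le q^{r+1},\tag{1}$$
then a $(q,r+1,n)$-Armstrong code exists.

*Proof.* Put $B=\binom nr$ and $T=\lceil 2nB/E\rceil$. Since $E\le B$, we have $T\le3nB/E$. A uniformly random word agrees with a fixed word in more than $r$ coordinates with probability at most $\pi=\binom n{r+1}q^{-(r+1)}$. By (1), $T|G|\pi\le1/4$.

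We construct $r$-bounded codes $\emptyset=C_0\subseteq\dots\subseteq C_T$ with $|C_i|\le i|G|$. Let $\mathcal M_i$ be the family of $r$-sets that are not directions of $C_i$.

Given $C_i$, apply a uniformly random coordinate permutation $\tau$ to $G$. Then apply an independent uniformly random permutation of the symbols in each coordinate. Discard every resulting word that agrees with some word of $C_i$ in more than $r$ coordinates. Add the others to $C_i$ to form $C_{i+1}$, which is again $r$-bounded.

Conditional on $\tau$, the image of each word of $G$ is uniform in $[q]^n$, so it is discarded with probability at most $1/4$. For each direction $S$ of $G$, fix a pair of words realizing it. With probability at least $|\mathcal M_i|/(2B)$, we have $\tau(S)\in\mathcal M_i$ and both words survive. The $E$ sets $\tau(S)$ are distinct, so some outcome satisfies
$$|\mathcal M_{i+1}|\le\Big(1-\frac E{2B}\Big)|\mathcal M_i|.$$
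Choosing such an outcome at every step gives $|\mathcal M_T|\le Be^{-n}<1$. ∎

### 2.2 A coset with many extremal words

We use two classical facts, together with basic properties of Riemann–Roch spaces $\mathcal L(D)$ [13].

* For distinct primes $p,\ell$, the reduction of the modular curve $X_0(\ell)$ modulo $p$ is smooth, projective and geometrically irreducible. It has genus at most $(\ell+1)/12$ and at least $(p-1)(\ell+1)/12$ points over $\mathbb F_{p^2}$ [9, 14].
* A curve of genus $g$ over $\mathbb F_Q$ has at most $(\sqrt Q+1)^{2g}$ divisor classes of each degree. This follows from the Hasse–Weil theorem [13, Chapter 5].

Write $z(u)$ for the number of zero coordinates of a vector $u$.

**Lemma 4.** Let $p$ be a sufficiently large prime, and let $r\ge p$ and $1\le\Delta\le r$ be integers. Put $Q=p^2$ and $N=\lfloor pr/(13\ln p)\rfloor$. There are a linear subspace $U\subseteq\mathbb F_Q^N$ and a vector $v\in\mathbb F_Q^N$ such that:

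(a) $z(u)\le r-\Delta$ for every nonzero $u\in U$;

(b) $z(y)\le r$ for every $y\in v+U$;

(c) at least $\binom Nr e^{-r}Q^{-\Delta}$ different $r$-sets occur as zero sets of vectors in $v+U$.

*Proof.* Applying Bertrand's postulate twice gives a prime $\ell\ne p$ with
$$r/\ln p\le\ell+1\le4r/\ln p.$$
The curve $X_0(\ell)$ over $\mathbb F_Q$ has genus $g\le r/(3\ln p)$. It has at least $(p-1)r/(12\ln p)\ge N+1$ rational points, and at most $(p+1)^{2g}\le e^r$ divisor classes of degree $r$. Fix distinct rational points $P_1,\dots,P_N,O$. Note that $N>r$.

For an $r$-set $Z\subseteq[N]$, put $D_Z=\sum_{i\in Z}P_i$. Some divisor class contains at least $\binom Nr e^{-r}$ of these divisors. By weak approximation, this class has a representative $D$ whose support avoids $P_1,\dots,P_N$. For each $D_Z$ in the class, choose $f_Z\in\mathcal L(D)$ with divisor $D_Z-D$. Then $f_Z(P_i)=0$ exactly when $i\in Z$.

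A nonzero function in $\mathcal L(D)$ vanishes at no more than $r$ of the $P_i$. A nonzero function in $\mathcal L(D-\Delta O)$ vanishes at no more than $r-\Delta$ of them. The second space has codimension at most $\Delta$ in the first, so one of its cosets contains at least $\binom Nr e^{-r}Q^{-\Delta}$ of the $f_Z$. This coset does not contain $0$, because no $f_Z$ lies in $\mathcal L(D-\Delta O)$.

Let $U$ and $v+U$ be the images of $\mathcal L(D-\Delta O)$ and of this coset under evaluation at $P_1,\dots,P_N$. ∎

### 2.3 A code with many more directions than words

Let $\eta=(\sqrt{17}-3)/4$, so that
$$\eta(3+2\eta)=1,\qquad \beta=\frac3{5+2\eta}.$$

**Proposition 5.** Let $p$ be a sufficiently large prime, let $q\ge p^{5+2\eta}$, and let $r=k-1\ge p$. Then a $(q,k,n)$-Armstrong code exists with $n=p^2\lfloor pr/(13\ln p)\rfloor$.

*Proof.* Apply Lemma 4 with $\Delta=\lfloor\eta r\rfloor$, so that $n=NQ$. Put
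$$s=r-\Delta,\qquad \nu=\frac Nr,\qquad \varepsilon=\frac1{13\ln p},\qquad b=\Big\lfloor\frac{q-1}2\Big\rfloor .$$
Then $\nu\le\varepsilon p$ and $b\ge q/3$. Since $p$ is large, $e^3\varepsilon<3e^2\varepsilon\le1/2$. By (a), a vector of $U$ is determined by any $s+1$ of its coordinates.

**Step 1: padding words.** We claim that there is a map $\Phi:U\to[b]^n$ with
$$|\mathrm{Ag}(\Phi(u),\Phi(u'))|+z(u-u')\le r\qquad\text{for all }u\ne u'.\tag{2}$$

Choose the values of $\Phi$ one at a time. For $j\le s$, at most $\binom NjQ^{s+1-j}$ vectors of $U$ have exactly $j$ zeros. So a uniformly random choice of $\Phi(u)$ violates (2) for some earlier $u'$ with probability at most $\sum_{j=0}^s a_j$, where
$$a_j=\binom Nj\,Q^{s+1-j}\binom n{k-j}\,b^{-(k-j)} .$$

Since $r^i/i!\le e^r$ for all $i$, we have
$$\binom Nj\le e^r\nu^j,\qquad \binom n{k-j}\le e^r(\nu Q)^{k-j}.$$
Also $Q/b\le3p^{-(3+2\eta)}$. Therefore
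$$a_j\le e^{2r}\nu^kQ^{s+1-j}(Q/b)^{k-j}\le(3e^2\varepsilon)^k\,p^{\,k+2(s+1-j)-(3+2\eta)(k-j)} .$$

The exponent of $p$ increases with $j$. At $j=s$ it equals
$$r+3-(3+2\eta)(\Delta+1)\le r+3-(3+2\eta)\eta r=3 .$$
Hence $\sum_j a_j\le kp^32^{-k}\le k^42^{-k}<1$, and the claim follows.

**Step 2: the code.** Index the $n$ coordinates by $[N]\times\mathbb F_Q$. Use the alphabet $\{*\}\cup(\{0,1\}\times[b])$, which has at most $q$ symbols. For $\sigma\in\{0,1\}$ and $u\in U$, define the word
$$W_{\sigma,u}(i,a)=\begin{cases}*&\text{if }a=u_i+\sigma v_i,\\ \big(\sigma,\Phi(u)_{(i,a)}\big)&\text{otherwise.}\end{cases}$$
Let $G$ be the set of these words.

For $u\ne u'$, the words $W_{\sigma,u}$ and $W_{\sigma,u'}$ have $z(u-u')$ common stars. Each of their other agreements is an agreement of $\Phi(u)$ and $\Phi(u')$. By (2), they agree in at most $r$ coordinates.

Words with different $\sigma$ can agree only at stars. Thus, for all $u,u'\in U$,
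$$\mathrm{Ag}(W_{0,u},W_{1,u'})=\{(i,u_i):(v+u'-u)_i=0\}.\tag{3}$$
By (b), this set has at most $r$ elements. So $G$ is $r$-bounded and $|G|=2|U|$.

Let $J$ be the number of $r$-sets that are zero sets of vectors in $v+U$. By (c),
$$J\ge\binom Nr e^{-r}Q^{-\Delta}\ge\Big(\frac{\nu}{e\,p^{2\eta}}\Big)^r .$$
For each such set $Z$ and each $u\in U$, equation (3) shows that $\{(i,u_i):i\in Z\}$ is a direction of $G$. This direction determines $Z$. It also determines $u$, since $r\ge s+1$. So $G$ has $E\ge J|U|$ directions, and $|G|/E\le2/J$.

**Step 3: covering.** We have
$$\binom nr\le(e\nu Q)^r,\qquad \binom n{r+1}\le(e\nu Q)^{r+1},\qquad e\nu Q\le q,\qquad n\le p^3r\le r^4.$$
The left side of (1) is therefore at most
$$24\,r^4\,q\,\big(e^3\nu\,p^{4+2\eta}\big)^r\le24\,r^4\,q\,(e^3\varepsilon q)^r\le24\,r^4\,2^{-r}q^{r+1}\le q^{r+1}.$$
Lemma 3 completes the proof. ∎

### 2.4 Completing the proof of Theorem 1

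The zero word and the $k$ unit vectors show that $f(q,k)\ge k$. By decreasing $c_0$, we may therefore assume that $q$ is large. Choose a prime $p$ with
$$\tfrac12q^{1/(5+2\eta)}\le p\le q^{1/(5+2\eta)},$$
so that $p^3\ge q^\beta/8$.

If $k>p$, Proposition 5 gives
$$f(q,k)\ge\frac{p^3(k-1)}{14\ln p}\ge\frac{q^\beta k}{224\ln q}.$$

If $k\le p$, choose a prime $q_1\in[q/2,q]$ and evaluate all polynomials of degree less than $k$ on $\mathbb F_{q_1}$. This Reed–Solomon code is an Armstrong code, as observed in [4]: it is $(k-1)$-bounded, and the polynomials $0$ and $\prod_{a\in S}(X-a)$ agree exactly on $S$. Its length is $q_1\ge p^5/2\ge kp^3\ge kq^\beta/8$. ∎

## 3. Proof of Theorem 2

Let $C$ be a code of length $n$ over any alphabet, with $m\ge2$ words and minimum distance at least $d\ge1$. For each $d$-set that occurs as $\mathrm{Diff}(x,y)$ with $x,y\in C$, choose one such pair. The chosen pairs form a graph $H$ on $C$, whose edges have distinct difference sets. We bound the number of these edges.

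### 3.1 Neighbours in the direction of a nearby centre

**Lemma 6.** Let $w\ge d$ be real and put $K=(2ew/d)^d$. Let $x,z\in C$ satisfy $\mathrm{dist}(x,z)\le w$. Then, in $H$, the word $x$ has

(i) at most $K$ neighbours $y$ with $\mathrm{dist}(y,z)<\mathrm{dist}(x,z)$;

(ii) at most $nK$ neighbours $y$ with $\mathrm{dist}(y,z)\le\mathrm{dist}(x,z)$.

*Proof.* Put $W=\mathrm{Diff}(x,z)$. For a neighbour $y$, define
$$T=\mathrm{Diff}(x,y)\cap W,\qquad A=\{i\in T:y_i=z_i\},\qquad B=\mathrm{Diff}(x,y)\setminus W .$$
Then $|B|=d-|T|$ and
$$\mathrm{dist}(y,z)-\mathrm{dist}(x,z)=|B|-|A| .$$
Call $(T,A)$ the *type* of $y$. There are at most $2^d\sum_{j\le d}\binom{\lfloor w\rfloor}j\le K$ types, and the type determines $|B|$.

Let $y\ne y'$ be neighbours of the same type, with corresponding sets $B,B'$. They agree on $A$ and outside $T\cup B\cup B'$. Hence
$$d\le\mathrm{dist}(y,y')\le|T|-|A|+|B\cup B'|=d+|B|-|A|-|B\cap B'| ,$$
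which gives $|B\cap B'|\le|B|-|A|$.

So a type with $|B|<|A|$ contains at most one neighbour. This proves (i).

In a type with $|B|=|A|$, the sets $B$ are pairwise disjoint. If they are nonempty, the type contains at most $n$ neighbours. If they are empty, every neighbour of that type has $\mathrm{Diff}(x,y)=T$, so there is at most one by the definition of $H$. This proves (ii). ∎

### 3.2 Choosing the centres

**Theorem 7.** For every real $L>1$, the number of $d$-sets of the form $\mathrm{Diff}(x,y)$ with $x,y\in C$ is at most
$$m\,(n+2L)\left(2e\Big(1+\frac{\ln 3m}{\ln L}\Big)\right)^{d}.$$

*Proof.* Put $\lambda=(\ln L)/d$. Let $\xi_z$, for $z\in C$, be independent exponential random variables of rate $\lambda$. For $x\in C$, define
$$\varphi(x)=\min_{z\in C}\big(\mathrm{dist}(x,z)-\xi_z\big),\qquad Z(x)=\{z\in C:\mathrm{dist}(x,z)-\xi_z\le\varphi(x)+d\}.$$
Almost surely, each minimum is attained at a unique word $c(x)$.

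Fix $x$ and $z$, and condition on all the variables except $\xi_z$. Put
$$\theta=\mathrm{dist}(x,z)-\min_{z'\ne z}\big(\mathrm{dist}(x,z')-\xi_{z'}\big).$$
Up to null events, $z=c(x)$ exactly when $\xi_z\ge\theta$, and $z\in Z(x)$ exactly when $\xi_z\ge\theta-d$. For every real $\theta$,
$$\Pr(\xi_z\ge\theta-d)\le e^{\lambda d}\Pr(\xi_z\ge\theta).$$
Thus $\Pr(z\in Z(x))\le L\Pr(z=c(x))$. Summing over $z$ gives $\mathbb E|Z(x)|\le L$.

By Markov's inequality, $\sum_x|Z(x)|\le2mL$ with probability at least $1/2$. By the union bound, $\max_z\xi_z\le R:=(\ln3m)/\lambda$ with probability at least $2/3$. Fix an outcome in which both events hold and all minimizers are unique.

Since $\varphi(x)\le-\xi_x\le0$, every $z\in Z(x)$ satisfies $\mathrm{dist}(x,z)\le w:=d+R$. Put $K=(2ew/d)^d$.

Assign each edge $xy$ of $H$ to an endpoint $x$ with $\varphi(x)\ge\varphi(y)$. For $z=c(y)$, we have
$$\mathrm{dist}(y,z)-\xi_z=\varphi(y)\le\varphi(x)\le\mathrm{dist}(x,z)-\xi_z\le\varphi(y)+d\le\varphi(x)+d ,$$
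where the third inequality is the triangle inequality. It follows that $z\in Z(x)$ and $\mathrm{dist}(y,z)\le\mathrm{dist}(x,z)$. Equality of these two distances forces $\varphi(x)=\mathrm{dist}(x,z)-\xi_z$, and so $z=c(x)$.

Group the edges assigned to $x$ according to $z=c(y)$. By Lemma 6(ii), the group with $z=c(x)$ has at most $nK$ edges. By Lemma 6(i), every other group has at most $K$ edges. The number of edges of $H$ is therefore at most
$$\sum_{x\in C}K\big(n+|Z(x)|\big)\le Km(n+2L).$$
Since $w/d=1+\ln(3m)/\ln L$, this is the stated bound. ∎

### 3.3 Completing the proof of Theorem 2

**Upper bound.** The order $O(n^t)$ is Füredi's; we include a construction for completeness. Take a prime $p>n$ and put $h_i=(1,i,\dots,i^{t-1})\in\mathbb F_p^t$ for $0\le i\le n$. Any $t$ of these vectors are linearly independent.

For each $t$-set $T\subseteq[n]$, there is a unique $x_T\in\mathbb F_p^n$ supported within $T$ such that $\sum_{i=1}^n(x_T)_ih_i=h_0$. By independence its support is exactly $T$, so these $\binom nt$ words are distinct.

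The difference of two such words is a nontrivial linear dependence among the $h_i$, so it has weight at least $t+1$. If $T\ne T'$ are $t$-subsets of a $(t+1)$-set $S$, it follows that $\mathrm{Diff}(x_T,x_{T'})=S$. Hence $m_t(n)\le\binom nt$.

**Lower bound.** Apply Theorem 7 to an Armstrong code with $m=m_t(n)$ words, taking $d=t+1$ and $L=ne^d$. Since $m\le\binom nt$, we have both
$$\ln3m\le\ln3+t\ln n\le t\ln L\qquad\text{and}\qquad\ln3m\le t\ln(9n/t)\le\ln(9n/t)\,\ln L .$$
So $1+\ln(3m)/\ln L\le1+\mu\le2\mu$. Every $d$-set occurs as a difference set, and therefore
$$\binom nd\le3nm\,(4e^2\mu)^d .$$
Also $\binom nd=\frac{n-t}d\binom nt\ge\frac n{2d}\binom nt$. Using $6d\le4^d$ and $16e^2<120$, we obtain
$$\binom nt\le6d\,(4e^2\mu)^d\,m\le(120\mu)^{t+1}m .$$

For fixed $t$, the bound $\mu\le t$ gives $m_t(n)=\Theta(n^t)$. For $t=o(n)$, the bound $\mu\le\ln(9n/t)$ gives
$$(t+1)\ln(120\mu)=o\big(t\ln(n/t)\big)=o\Big(\ln\binom nt\Big),$$
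so $m_t(n)=\binom nt^{1-o(1)}$. ∎

## 4. An upper bound on the length, and what remains open

The leading constant in the Sali–Székely upper bound can be improved by a direct application of the linear programming bound.

**Proposition 8.** As $q\to\infty$,
$$\limsup_{k\to\infty}\frac{f(q,k)}k\le\Big(\frac14+o(1)\Big)q.$$

*Proof.* We use the $q$-ary McEliece–Rodemich–Rumsey–Welch bound [1]. For fixed $q$ and $0<\delta<1-1/q$, a code of length $n$ and minimum distance at least $\delta n$ has at most $q^{(H_q(\gamma)+o(1))n}$ words. Here $H_q$ is the $q$-ary entropy function and
$$\gamma=\tfrac1q\Big(\sqrt{(q-1)(1-\delta)}-\sqrt\delta\Big)^2 .$$

Fix $\alpha\in(\frac14,1)$ and let $q$ be large. Suppose that $f(q,k)\ge\alpha qk$ for infinitely many $k$. Deleting coordinates preserves the Armstrong property as long as at least $k$ remain. So, with $r=k-1$, there are Armstrong codes of length $n=\lceil\alpha qr\rceil$.

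Distinct directions need distinct pairs of words, so these codes have at least $\binom nr^{1/2}\ge(\alpha q)^{r/2}$ words. Taking $\delta=1-1/(\alpha q)$ and letting $k\to\infty$ gives
$$\tfrac12\log_q(\alpha q)\le\alpha q\,H_q(\gamma).$$
As $q\to\infty$, we have $\gamma\sim(1-\sqrt\alpha)^2/(\alpha q)$ and $H_q(\gamma)\sim2\gamma$. The left side tends to $1/2$, while the right side tends to $2(1-\sqrt\alpha)^2<1/2$. This is a contradiction for large $q$. ∎

Theorem 2 settles the order of magnitude in Füredi's problem. Theorem 1 shows that the exponent of $q$ in $f(q,k)/k$ is not $1/2$, but does not determine it.

An exponent above $2/3$ would require progress on ordinary codes. If $n=q^ak$ with $1/2<a<1$, an Armstrong code has at least $q^{(a/2-o(1))k}$ words. In this range the Gilbert–Varshamov bound provides only $q^{(1-a+o(1))k}$ words, and the Tsfasman–Vlăduţ–Zink bound is vacuous.
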